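\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\def\ep{\varepsilon}
\def\en{\mathbb N}
\def\er{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\hs}{hs}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On the quantitative Schur property of duals of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalenda and Spurn\'y proved that the dual of each subspace of $c_0(\Gamma)$ has the $1$-Schur property. For every $C\ge1$ we characterize the Banach spaces all of whose subspaces have duals with the $C$-Schur property. The best constant is given by an exact formula in terms of alternating sums. It is finite precisely for hereditarily Dunford-Pettis spaces not containing $\ell_1$. For $C(K)$ with $K^{(n)}\ne\emptyset=K^{(n+1)}$, $n\ge1$, it equals $2n-1$. Finally, spaces with constant $1$ are Asplund, but they need not embed isomorphically into any $c_0(\Gamma)$.
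\end{abstract}
\maketitle

\section{The main result}

The \emph{Schur property} of a Banach space $Z$ means that weakly Cauchy sequences in $Z$ are norm Cauchy. In \cite{qschur} this implication was turned into an inequality. For a bounded sequence $(f_n)$ in $Z$ put
$$\ca(f_n)=\inf_{m}\diam\{f_n:n\ge m\},\qquad \delta(f_n)=\sup_{z^*\in B_{Z^*}}\ca(z^*(f_n)).$$
Then $Z$ has the \emph{$C$-Schur property} if $\ca(f_n)\le C\delta(f_n)$ for all such sequences. By \cite[Proposition 5.1]{K} this is equivalent to
\begin{equation}\label{e:schur}
\limsup_n\|f_n\|\le C\sup_{z^*\in B_{Z^*}}\limsup_n|z^*(f_n)|\quad\text{for all bounded }(f_n)\text{ in }Z.
\end{equation}

Kalenda and Spurn\'y \cite[Theorem 1.1]{KS} showed that the dual of any subspace of $c_0(\Gamma)$ has this property with the best possible constant $1$. In Section 3 of the same paper they asked which other spaces can replace $c_0(\Gamma)$, and they gave estimates for some $C(K)$ spaces. Kalenda \cite[Proposition 6.4]{K} later generalized their theorem by deriving the $1$-Schur property from an asymptotic additivity condition on the norm. That condition is sufficient but not necessary, see \cite{NPS}. We give a condition which is both necessary and sufficient, for every value of the constant.

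Our spaces are real and subspaces are closed. For a nonzero Banach space $X$ let $\hs(X)$ be the least $C\ge1$ such that $Y^*$ has the $C$-Schur property for every subspace $Y\subset X$, and let $\hs(X)=\infty$ if there is no such $C$. Thus the theorem of \cite{KS} reads $\hs(c_0(\Gamma))=1$.

By an \emph{alternation} of a sequence $(x_n)$ we mean a sequence of the form
$$z_k=x_{n_1}-y_1+x_{n_2}-\dots-y_{k-1}+x_{n_k},\qquad k\in\en,$$
where $n_1<n_2<\cdots$ and $y_j\in\conv\{x_m:n_j<m<n_{j+1}\}$. We set
$$\begin{aligned}
\alt(x_n)&=\inf\{\sup\nolimits_k\|z_k\|:(z_k)\text{ is an alternation of }(x_n)\},\\
\alt(X)&=\sup\{\alt(x_n):(x_n)\text{ is a sequence in }B_X\}.
\end{aligned}$$
Constant sequences show that $\alt(X)\ge1$. Our main result is the following.

\begin{thm}\label{t:main}
Every nonzero Banach space $X$ satisfies $\hs(X)=\alt(X)$. In other words, for $C\ge1$ the following assertions are equivalent.
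\begin{itemize}
\item[(i)] The dual of every subspace of $X$ has the $C$-Schur property.
\item[(ii)] For each $\ep>0$, every sequence in $B_X$ has an alternation bounded by $C+\ep$.
\end{itemize}
\end{thm}

In Section~\ref{s:dp} we use this formula to decide when $\hs(X)$ is finite. In Section~\ref{s:ck} we compute it for all $C(K)$ spaces, which in particular reproves the theorem of \cite{KS} and extends it to subspaces of $c$. Section~\ref{s:one} deals with the isomorphic structure of spaces with $\hs(X)=1$. Alternating sums of convex blocks were used by Cowell and Kalton \cite[Section 6]{CK} to describe spaces with property (u) not containing $\ell_1$. In our condition the positive terms must be members of the given sequence.

We begin the proof with two observations. First, an alternation of a subsequence is an alternation of the whole sequence. Second, if we expand $z_k=\sum_m\lambda_mx_m$ according to its definition, then
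\begin{equation}\label{e:coef}
\begin{gathered}
\sum_m\lambda_m=1,\qquad\sum_m|\lambda_m|=2k-1,\qquad 0\le\sum_{m\le l}\lambda_m\le1\quad(l\in\en),\\
|\lambda_m|\le1,\qquad\lambda_{n_j}=1,\qquad\sum_{m<n_j}\lambda_m=\sum_{m>n_j}\lambda_m=0\quad(j\le k).
\end{gathered}
\end{equation}
The first lemma is the easier half of the theorem. Like \cite[Lemma 1.4]{KS}, it builds one element of the bidual that almost norms infinitely many functionals.

\begin{lemma}\label{l:upper}
If $\alt(X)<\infty$, then $X$ does not contain $\ell_1$ and $\hs(X)\le\alt(X)$.
\end{lemma}

\begin{proof}
By \eqref{e:coef}, a sequence equivalent to the basis of $\ell_1$ has no bounded alternation. This gives the first assertion.

Fix $C>\alt(X)$, a subspace $Y$, a bounded sequence $(f_n)$ in $Y^*$, a number $c<\limsup\|f_n\|$ and $\ep>0$. Passing to a subsequence, we find $x_n\in B_Y$ with $f_n(x_n)>c$. By Rosenthal's $\ell_1$-theorem and a diagonal argument we may suppose that the limits $b_n=\lim_mf_n(x_m)$ and $a=\lim_m\lim_nf_n(x_m)$ exist. One more extraction gives
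$$|f_n(x_m)-a|\le\ep2^{-m}\quad(m<n),\qquad|f_n(x_m)-b_n|\le\ep2^{-m}\quad(m>n).$$
Let $(z_k)$ be an alternation of $(x_n)$ bounded by $C$. By \eqref{e:coef}, the numbers $a$ and $b_{n_j}$ cancel in $f_{n_j}(z_k)$, and so $f_{n_j}(z_k)\ge c-\ep$ for $j\le k$. A weak$^*$ cluster point $z^{**}\in Y^{**}$ of $(z_k)$ satisfies $\|z^{**}\|\le C$ and $z^{**}(f_{n_j})\ge c-\ep$ for all $j$. Hence $Y^*$ satisfies \eqref{e:schur}.
\end{proof}

For the converse we need three more lemmas. The next one passes from a single sequence of functionals to finitely many such sequences, with no loss in the constant.

\begin{lemma}\label{l:vector}
Let $Y^*$ have the $C$-Schur property, let $S_n:Y\to\er^d$ be uniformly bounded operators and let $v\in\bigcap_nS_n(B_Y)$. For each $C'>C$ there are $z^{**}\in C'B_{Y^{**}}$ and an infinite set $P\subset\en$ with $\lim_{n\in P}S_n^{**}z^{**}=v$.
\end{lemma}

\begin{proof}
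Let $(\varphi_i)$ be dense in $(\er^d)^*$ and note that $\|S_n^*\varphi_i\|\ge|\varphi_i(v)|$. Set $P_0=\en$. Applying \eqref{e:schur} to $(S_n^*\varphi_i)_{n\in P_{i-1}}$, we successively find $w_i\in CB_{Y^{**}}$ and infinite sets $P_i\subset P_{i-1}$ such that $v_i=\lim_{n\in P_i}S_n^{**}w_i$ exists and $|\varphi_i(v_i)|\ge|\varphi_i(v)|-1/i$. Let $P$ be an infinite set with $P\setminus P_i$ finite for each $i$, and put
$$D=\Big\{\lim_{n\in P}S_n^{**}w:\ w\in CB_{Y^{**}}\text{ and the limit exists}\Big\}.$$
This set is bounded and absolutely convex, and it contains every $v_i$. Hence $\sup_D|\varphi|\ge|\varphi(v)|$ for all $\varphi\in(\er^d)^*$, that is, $v\in\overline D$. As $D$ is a neighborhood of zero in its linear span, we have $\overline D\subset(C'/C)D$.
\end{proof}

Recall that $X$ has the \emph{Dunford-Pettis property} if $x_n^*(x_n)\to0$ whenever $(x_n)$ and $(x_n^*)$ are weakly null in $X$ and $X^*$, respectively. It is \emph{hereditarily Dunford-Pettis} if all its subspaces have this property. We will use the following known results.
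\begin{itemize}
\item[(A)] $X^*$ has the Schur property if and only if $X$ has the Dunford-Pettis property and does not contain $\ell_1$ \cite[Theorem 3]{diestel}.
\item[(B)] $X$ is hereditarily Dunford-Pettis if and only if each normalized weakly null sequence in $X$ has a subsequence equivalent to the basis of $c_0$ \cite[Proposition 2]{cembranos}.
\item[(C)] A weakly Cauchy sequence which does not converge weakly has a subsequence $(x_n)$ such that, for some $A$ and all finitely supported $(\lambda_i)$,
\begin{equation}\label{e:lower}
\max_m\Big|\sum_{i\ge m}\lambda_i\Big|\le A\Big\|\sum_i\lambda_ix_i\Big\|
\end{equation}
\cite[Proposition 2.2]{rosenthal}.
\item[(D)] Let $M\subset\en$ be infinite. A Borel function with finitely many values, defined on the infinite subsets of $M$, is constant on the infinite subsets of some infinite $M'\subset M$ \cite{GP}.
\end{itemize}
We call a sequence $(x_n)$ \emph{summing} if it satisfies \eqref{e:lower} and, for some $V$,
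\begin{equation}\label{e:var}
\sum_m|g(x_{m+1})-g(x_m)|\le V,\qquad g\in B_{X^*}.
\end{equation}
Both conditions pass to subsequences with the same constants. They imply that $x_1,x_2-x_1,x_3-x_2,\dots$ is equivalent to the basis of $c_0$, with coordinate functionals of norm at most $A$. The following lemma is essentially due to Knaust and Odell \cite{KO}.

\begin{lemma}\label{l:summing}
In a hereditarily Dunford-Pettis space, each weakly Cauchy sequence $(x_n)$ which does not converge weakly has a summing subsequence.
\end{lemma}

\begin{proof}
By (C) we may assume \eqref{e:lower}. Let $\mathcal A$ be the family of all sets $\{l_1<l_2<\cdots\}$ for which $\sup_{g\in B_{X^*}}\sum_j|g(x_{l_{2j}}-x_{l_{2j-1}})|<\infty$. This family is $F_\sigma$. By (B), any weakly null sequence has a subsequence which is absolutely summable or equivalent to the basis of $c_0$. Hence every infinite set contains a member of $\mathcal A$. By (D), there is an infinite set $M$ all of whose infinite subsets lie in $\mathcal A$. Applying this to $M$ and to $M\setminus\{\min M\}$, we get \eqref{e:var} for $(x_n)_{n\in M}$.
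\end{proof}

The last lemma is the key step. Lemma~\ref{l:vector} will produce an element of the bidual which resembles an alternation, except that we do not control its coefficients between the indices $n_j$. We use Ramsey's method to find a functional that hardly sees these coefficients. The idea of doing so comes from Elton's work on weakly null sequences \cite{elton}.

\begin{lemma}\label{l:key}
If $\hs(X)\le C<\infty$ and $(x_n)$ is a summing sequence in $B_X$, then $\alt(x_n)\le C$.
\end{lemma}

\begin{proof}
Suppose that $\alt(x_n)>C+3\ep$ with $\ep\in(0,1)$. Let $A$ and $V$ be as in \eqref{e:lower} and \eqref{e:var}, and set $R=A(C+1)+1$. Choose positive integers $N_0\le N_1\le\cdots$ with
\begin{equation}\label{e:N}
(R+1)V\sum_{j\ge0}\frac1{N_j}<\ep.
\end{equation}
For $g\in B_{X^*}$ and an interval $I$ of integers, let $\var(g,I)$ be the sum of the numbers $|g(x_{m+1})-g(x_m)|$ over all $m$ with $m,m+1\in I$.

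\smallskip
\emph{Step 1: A functional for each infinite set.} Split an infinite set $L\subset\en$ into consecutive pieces
$$F_0<\{n_1\}<F_1<\{n_2\}<\cdots,\qquad F_j=\{l_{j,0}<l_{j,1}<\dots<l_{j,N_j}\}.$$
The indices $n_j$ and the means $y_j=\frac1{N_j}\sum_{i=1}^{N_j}x_{l_{j,i}}$, $j\ge1$, define an alternation $(z_k)$. Let $k(L)$ be the least $k$ with $\|z_k\|>C+3\ep$. Choose $g_L\in B_{X^*}$, depending only on the initial segment $L\cap[1,n_{k(L)}]$, such that
\begin{equation}\label{e:gL}
g_L(z_{k(L)})>C+3\ep.
\end{equation}
Put $J_{j,i}=[l_{j,i-1},l_{j,i}]$ for $1\le i\le N_j$. Then $\sum_i\var(g_L,J_{j,i})\le V$. Averaging over $i$, we see that for each $j\ge0$ there is an index $i$ with
\begin{equation}\label{e:gap}
\begin{aligned}
\var(g_L,J_{0,i})&\le V/N_0&&\text{if }j=0,\\
g_L(x_{l_{j,i}})+(R+1)\var(g_L,J_{j,i})&\le g_L(y_j)+(R+1)V/N_j&&\text{if }j\ge1.
\end{aligned}
\end{equation}
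Let $i_j(L)$ be the least such index. For each $j$ the function $L\mapsto i_j(L)$ is locally constant and has finitely many values.

\smallskip
\emph{Step 2: Stabilization.} There is a set $M=\{m_1<m_2<\cdots\}$ such that the following holds for all infinite $L\subset M$.
\begin{itemize}
\item[(a)] $i_0(L)$ does not depend on $L$, and for $j\ge1$ the value $i_j(L)$ depends only on $L\cap[1,n_j]$.
\item[(b)] If $n_{k(L)}=m_p$, then $\var(g_L,[m_{p+1},\infty))\le\ep/R$.
\end{itemize}
Indeed, by (D) the function $i_0$ is constant on the infinite subsets of some infinite set $M_0$. Given $M_{p-1}$, put $m_p=\min M_{p-1}$. Finitely many applications of (D) give an infinite set $M_p\subset M_{p-1}\setminus\{m_p\}$ such that, for all $s\subset\{m_1,\dots,m_p\}$ and $j\le p$, the function $L'\mapsto i_j(s\cup L')$ is constant on the infinite subsets of $M_p$. There are only finitely many functionals $g_L$ with $n_{k(L)}\le m_p$. By \eqref{e:var} we may therefore take $\min M_p$ so large that each of them has variation at most $\ep/R$ on $[\min M_p,\infty)$. The resulting set $M$ satisfies (a) and (b).

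\smallskip
\emph{Step 3: An element of the bidual.} Put $q_0=0$ and choose $q_1<q_2<\cdots$ in $M$ so that $M$ has at least $N_r$ points in $(q_r,q_{r+1})$ for each $r\ge0$. Let $u_r=x_{q_r}$, $e_1=u_1$ and $e_r=u_r-u_{r-1}$ for $r\ge2$. Then $(e_r)$ is a basis of a subspace $Y$, equivalent to the basis of $c_0$, and $\|e_r^*\|\le A$. So the elements $z^{**}\in Y^{**}$ correspond isomorphically to bounded sequences $t_r=z^{**}(e_r^*)$, and $z^{**}(g)=\sum_rt_rg(e_r)$.

The operators $S_r=(e_1^*,e_r^*,e_{r+1}^*):Y\to\er^3$ satisfy $S_ru_r=(1,1,0)$. By Lemma~\ref{l:vector} there is $z^{**}$ with $\|z^{**}\|<C+\ep$ such that $(t_1,t_r,t_{r+1})\to(1,1,0)$ along an infinite set. Put $r_0=0$ and choose $r_1,r_2,\dots$ far enough in this set, with $r_{j+1}\ge r_j+2$ for $j\ge0$. After a uniformly small change of the coordinates we have
\begin{equation}\label{e:z}
\|z^{**}\|\le C+\ep,\qquad t_1=1,\qquad t_{r_j}=1,\quad t_{r_j+1}=0\quad(j\ge1).
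\end{equation}
In particular, $|t_r|\le R$ and $|t_r-1|\le R$ for all $r$.

\smallskip
\emph{Step 4: The contradiction.} Put $I_j=[q_{r_j+1},q_{r_{j+1}-1}]$ for $j\ge0$. We construct an infinite set $L\subset M$ with $n_j=q_{r_j}$ for $j\ge1$ and
\begin{equation}\label{e:inside}
I_j\subset J_{j,i_j(L)},\qquad j\ge0.
\end{equation}
Suppose that the part of $L$ preceding $F_j$ has been chosen. By (a), the number $i=i_j(L)$ is already determined. We place the first $i$ points of $F_j$ in $M\cap(q_{r_j},\min I_j)$ and the other $N_j+1-i$ points in $M\cap(\max I_j,q_{r_{j+1}})$. There is enough room, since $r_j\ge j$. This gives \eqref{e:inside}.

Write $k=k(L)$ and $g=g_L$. By \eqref{e:z},
$$\begin{aligned}
z^{**}(g|_Y)={}&\sum_{j=1}^kg(u_{r_j})-\sum_{j=1}^{k-1}g(u_{r_j+1})\\
&+\sum_{j=0}^{k-1}\ \sum_{r=r_j+2}^{r_{j+1}-1}(t_r-1)g(e_r)+\sum_{r\ge r_k+2}t_rg(e_r).
\end{aligned}$$
The last sum has absolute value at most $\ep$ by (b). The $j$-th inner sum has absolute value at most $R\var(g,I_j)$, which for $j=0$ does not exceed $RV/N_0$. For $j\ge1$ and $i=i_j(L)$, we get from \eqref{e:inside} and \eqref{e:gap} that
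$$\begin{aligned}
g(u_{r_j+1})+R\var(g,I_j)&\le g(x_{l_{j,i}})+(R+1)\var(g,J_{j,i})\\
&\le g(y_j)+(R+1)V/N_j.
\end{aligned}$$
Now \eqref{e:N} and \eqref{e:gL} yield $z^{**}(g|_Y)\ge g(z_k)-2\ep>C+\ep$, contrary to \eqref{e:z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:upper} it remains to show that $\alt(X)\le C$ if $C=\hs(X)<\infty$. By (A), the space $X$ is hereditarily Dunford-Pettis and does not contain $\ell_1$. So it suffices to prove $\alt(x_n)\le C$ for a weakly Cauchy sequence $(x_n)$ in $B_X$. If this sequence does not converge weakly, we apply Lemmas~\ref{l:summing} and~\ref{l:key}.

Suppose that it converges weakly. If $X$ is finite dimensional, a subsequence satisfies $\sum\|x_{n+1}-x_n\|<\ep$, and its alternation $x_1-x_2+\dots+x_{2k-1}$ is bounded by $1+\ep$. Otherwise $X$ contains a normalized weakly null sequence by Rosenthal's theorem, and hence a copy of $c_0$ by (B). Let $(s_n)$ be the partial sums of the basis of this copy, scaled to lie in $B_X$. By \eqref{e:coef}, all alternations of $(s_n)$ are bounded by one constant $B$. For $\eta>0$, the sequence $(x_n+\eta s_n)/(1+\eta)$ lies in $B_X$ and is weakly Cauchy but not weakly convergent. The previous case gives $\alt(x_n)\le(1+\eta)C+\eta B$, and we let $\eta\to0$.
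\end{proof}

\section{Quantitative Schur property and hereditary Dunford-Pettis property}\label{s:dp}

For a single dual space, the Schur property does not imply its quantitative version, see \cite[Example 3.3]{KS}. For the duals of all subspaces together it does. To get an explicit bound, let $u(X)$ be the infimum of all $c$ such that every weakly null sequence in $B_X$ has a subsequence whose partial sums are bounded by $c$. Knaust and Odell \cite{KO} proved that $u(X)<\infty$ whenever each normalized weakly null sequence in $X$ has a subsequence equivalent to the basis of $c_0$.

\begin{thm}\label{t:finite}
For a nonzero Banach space $X$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] $\hs(X)<\infty$.
\item[(ii)] The dual of every subspace of $X$ has the Schur property.
\item[(iii)] $X$ is hereditarily Dunford-Pettis and does not contain $\ell_1$.
\end{itemize}
In this case $\hs(X)\le2u(X)+1$. For each $c\ge1$ there is a space with $u(X)=c$ and $\hs(X)=2c+1$.
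\end{thm}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by (A). Assume (iii). Then $u(X)<\infty$ by (B) and \cite{KO}. Let $c>u(X)$ and let $(x_n)$ be a sequence in $B_X$, which we may suppose to be weakly Cauchy. The vectors $d_m=\frac12(x_{2m+1}-x_{2m})$ form a weakly null sequence in $B_X$, so some subsequence $(d_{m_j})$ has partial sums bounded by $c$. Then $z_k=x_1+2\sum_{j<k}d_{m_j}$ is an alternation of $(x_n)$ bounded by $2c+1$. By Theorem~\ref{t:main} we get $\hs(X)\le2u(X)+1$.

For the last assertion, equip $X=\er\oplus c_0$ with the equivalent norm
$$\|(t,x)\|=\max\Big\{|t|,\ \sup_n|x(n)-t|,\ \sup_F\Big|\Big(1-\frac{2c}{|F|}\Big)t+\frac c{|F|}\sum_{n\in F}x(n)\Big|\Big\},$$
where $F$ runs over finite subsets of $\en$ with $|F|\ge c$. We have $\|x\|_\infty\le\|(0,x)\|\le c\|x\|_\infty$. Since $u(c_0)=1$, it follows that $u(X)\le c$. The vectors $(1,2e_n)$ have norm one. Testing any of their alternations on $F=\{n_1,\dots,n_k\}$ gives $\|z_k\|\ge1-2c/k+2c$ for $k\ge c$. Thus $2c+1\le\hs(X)\le2u(X)+1\le2c+1$.
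\end{proof}

By \cite[Theorem 2.2]{KS}, all subspaces of a space satisfying (iii) therefore have both quantitative Dunford-Pettis properties considered there, with uniform constants. Further, the space $Y_2$ of \cite[Example 3.3]{KS} does not contain $\ell_1$ and has $\hs(Y_2)=\infty$. Hence it is not hereditarily Dunford-Pettis, which answers \cite[Question 3.5(1)]{KS}.

\section{Subspaces of $C(K)$}\label{s:ck}

Let $K^{(n)}$ denote the $n$-th Cantor-Bendixson derivative of $K$. If $K^{(n+1)}=\emptyset$, then \cite[Theorem 3.1]{KS} bounds $\hs(C(K))$ by the Banach-Mazur distance between $c_0$ and $C[0,\omega^{n+1}]$. This distance is $2n+3$ by \cite{CG}. In the other direction, \cite[Theorem 3.2]{KS} gives $\hs(C[0,\omega^n])\ge(n-1)/16$. We now find the exact value.

\begin{thm}\label{t:ck}
Let $K$ be a compact Hausdorff space and $n\in\en$. If $K^{(n+1)}=\emptyset$, then $\hs(C(K))\le2n-1$. If $K^{(n)}\ne\emptyset$, then $\hs(C(K))\ge2n-1$. In particular, the duals of all subspaces of $C(K)$ have the $1$-Schur property if and only if $K^{(2)}=\emptyset$.
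\end{thm}

The case $n=1$ covers $c_0(\Gamma)$, by taking the one-point compactification of $\Gamma$. It also covers all subspaces of $c$, where the additivity of the dual norm used in \cite[Lemma 1.2]{KS} can fail. For instance, $(t,x)\mapsto(t+x(1),t-x(1),t+x(2),t-x(2),\dots)$ embeds $\er\oplus_1c_0$ isometrically into $c$, and the dual of this space is $\er\oplus_\infty\ell_1$.

By the \emph{$N$-alternation} of $(x_m)$ we mean the one in which $n_j=j(N+1)$ and $y_j$ is the mean of the $N$ terms between $x_{n_j}$ and $x_{n_{j+1}}$. Each of its coefficients equals $1$, $0$ or $-1/N$.

\begin{proof}[Proof of Theorem~\ref{t:ck}]
Assume that $K^{(n+1)}=\emptyset$. Then $K$ is zero-dimensional. The rank of a point $t$ is the largest $i\in\{0,\dots,n\}$ with $t\in K^{(i)}$. Call a clopen set a \emph{cell} if it has exactly one point of maximal rank, its \emph{top}. A nonempty clopen set has only finitely many points of maximal rank, so it splits into finitely many cells.

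Let $(x_m)$ lie in $B_{C(K)}$ and let $\ep>0$. Choose finite partitions $\mathcal P_0,\mathcal P_1,\dots$ of $K$ into cells, each refining the previous one, so that for $m\ge1$ the oscillation of $x_m$ on each member of $\mathcal P_m$ is at most $\ep2^{-m}$. There are countably many tops. Passing to a subsequence of the functions and of the corresponding partitions, we may suppose that $x(s)=\lim_mx_m(s)$ exists at each top $s$, and that $|x_m(s)-x(s)|\le\ep2^{-m}$ at the tops of $\mathcal P_{m-1}$.

Fix $t\in K$ and let $s_m$ be the top of the member of $\mathcal P_m$ containing $t$. If $s_m\ne s_{m-1}$, then $s_m$ has smaller rank than $s_{m-1}$. So $E=\{m\in\en:s_m\ne s_{m-1}\}$ has at most $n$ elements. Put $\xi_m=x_m(t)$ for $m\in E$ and $\xi_m=x(s_m)$ otherwise. Then $|\xi_m|\le1$ and $|\xi_m-x_m(t)|\le2\ep2^{-m}$. Partition $\en$ into the singletons of $E$ and the maximal intervals of $\en\setminus E$. The sequence $(\xi_m)$ is constant on each piece.

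Let $z_k=\sum\lambda_mx_m$ be a term of the $N$-alternation, and write $\lambda(I)=\sum_{m\in I}\lambda_m$ for a piece $I$. For the singletons of $E$ we have $\lambda(I)\ge-1/N$. By \eqref{e:coef}, $\lambda(I)\ge0$ if $I$ contains $1$ or is infinite, and $\lambda(I)\ge-1$ for the remaining intervals, of which there are at most $n-1$. Since $\sum_I\lambda(I)=1$, we get
$$|z_k(t)|\le\sum_I|\lambda(I)|+2\ep\le1+2\Big(n-1+\frac nN\Big)+2\ep.$$
As $N$ and $\ep$ are arbitrary, $\alt(C(K))\le2n-1$.

For the lower bound we use a Schreier-type family of functions, as in \cite{PeSz} and \cite{KS}. We claim that if an open set $W$ meets $K^{(n)}$, where $n\ge0$, then there are continuous functions $h_m:K\to[0,1]$ vanishing outside $W$ with this property: for each $n$-element set $F\subset\en$ there is $t\in W$ such that $h_m(t)=1_F(m)$ for all $m$.

For $n=0$ take $h_m=0$. If $n\ge1$, then $W\cap K^{(n-1)}$ is infinite. Hence there are disjoint open sets $W_i\subset W$, $i\in\en$, each meeting $K^{(n-1)}$. Choose continuous functions $\phi_i:K\to[0,1]$ which vanish outside $W_i$ and equal $1$ on an open set $W_i'$ meeting $K^{(n-1)}$. Let $(h^i_m)_m$ be given by the induction hypothesis for $W_i'$, and put $h_m=\phi_m+\sum_{i<m}h^i_m$. Given $F$ with $i=\min F$, the point of $W_i'$ corresponding to $F\setminus\{i\}$ has the required property. This proves the claim.

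If $K^{(n)}\ne\emptyset$, apply the claim to $W=K$ and set $x_m=2h_m-1$. For any alternation of $(x_m)$, the function $z_n$ takes the value $n+(n-1)$ at the point corresponding to $F=\{n_1,\dots,n_n\}$. So $\alt(C(K))\ge2n-1$. Both assertions now follow from Theorem~\ref{t:main}.
\end{proof}

\section{Spaces with constant one}\label{s:one}

In view of Theorem~\ref{t:finite}, one may ask whether each space with $\hs(X)<\infty$ can be renormed so that $\hs(X)=1$. One may also ask whether $\hs(X)=1$ forces an isomorphic embedding into some $c_0(\Gamma)$. Both answers are negative. The first follows from the next theorem, whose proof ends with a tree construction in the manner of Stegall \cite{stegall}.

\begin{thm}\label{t:asplund}
If $\hs(X)=1$, then $X$ is an Asplund space.
\end{thm}

\begin{proof}
Suppose not. By \cite[Section I.5]{DGZ} and scaling, there is a nonempty bounded set $H\subset X^*$ all of whose nonempty relatively weak$^*$ open subsets have diameter greater than $1$. Consider finite tuples $\mathcal W=(W_1,\dots,W_d)$ of such subsets, with repetitions allowed. Write $\mathcal V\le\mathcal W$ if $V_i\subset W_i$ for all $i$. A vector $x\in X$ \emph{splits} $\mathcal W$ if its oscillation on each $W_i$ exceeds $1$. Call $\mathcal W$ \emph{$r$-good} if every $\mathcal V\le\mathcal W$ is split by a vector of norm at most $r$. The tuple $(H)$ is $1$-good.

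We claim that if $\mathcal W$ is $r$-good and $r'>r$, then the concatenation $(\mathcal U,\mathcal U)$ is $r'$-good for some $\mathcal U\le\mathcal W$.

Assume the contrary and choose $\eta\in(0,\frac12)$ with $r(1+\eta)\le r'(1-2\eta)$. Put $\mathcal U_0=\mathcal W$. Given $\mathcal U_{n-1}\le\mathcal W$, there are $\mathcal V_n,\mathcal V_n'\le\mathcal U_{n-1}$ such that no vector of norm at most $r'$ splits $(\mathcal V_n,\mathcal V_n')$. Choose $x_n\in rB_X$ splitting $\mathcal V_n$. For each $i\le d$ let $h_{n,i}$ be a difference of two points of the $i$-th member of $\mathcal V_n$ with $h_{n,i}(x_n)>1$. Then choose $\mathcal U_n\le\mathcal V_n'$ so that $x_n$ has oscillation less than $\eta$ on each of its members.

For $m>n$ we have $\mathcal V_m\le\mathcal U_n\le\mathcal V_n'$, and so $|h_{m,i}(x_n)|<\eta$. A diagonal argument gives an infinite set $P$ such that $|h_{n,i}(x_l-x_m)|<\eta$ whenever $n<l<m$ lie in $P$ and $i\le d$. Since $\alt(X)=1$, there are $n<m$ in $P$ and $y\in\conv\{x_l:l\in P,\ n<l<m\}$ such that $z=x_n-y+x_m$ has norm at most $r(1+\eta)$. We have $h_{n,i}(z)>1-\eta$ and $h_{m,i}(z)>1-2\eta$. Hence $z/(1-2\eta)$ splits $(\mathcal V_n,\mathcal V_n')$ and has norm at most $r'$. This contradiction proves the claim.

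Fix $1=r_0<r_1<\dots<2$ and put $W_\emptyset=H$. We construct $r_n$-good tuples $(W_s)_{s\in\{0,1\}^n}$ and a new sequence $(x_n)$ in $2B_X$. Given the tuple of level $n-1$, take $\mathcal U=(U_s)$ from the claim with $r'=r_n$, and take $x_n\in 2B_X$ splitting $\mathcal U$. Choose nonempty relatively open sets $W_{s0},W_{s1}\subset U_s$ on each of which $x_n$ has oscillation at most $\frac14$, and such that $f(x_n)-g(x_n)>1$ for $f\in W_{s0}$ and $g\in W_{s1}$. The new tuple is $r_n$-good.

Let $n_1<n_2<\cdots$ be arbitrary. We choose $\sigma\in\{0,1\}^\en$ inductively. The values of $x_{n_j}$ on $W_{\sigma|n_j}$ lie in an interval of length $\frac14$. Extend $\sigma|n_j$ to some $s$ of length $n_{j+1}-1$. On one of the sets $W_{s0}$, $W_{s1}$ all values of $x_{n_{j+1}}$ are at distance at least $\frac38$ from that interval, and we continue $\sigma$ accordingly. A common point $f$ of the weak$^*$ closures of the sets $W_{\sigma|n}$ satisfies $|f(x_{n_{j+1}})-f(x_{n_j})|\ge\frac38$ for all $j$. Thus $(x_n)$ has no weakly Cauchy subsequence. By Rosenthal's theorem $X$ contains $\ell_1$, contrary to Lemma~\ref{l:upper}.
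\end{proof}

Hagler's space \cite{hagler} is separable, has nonseparable dual, does not contain $\ell_1$ and satisfies the condition in (B). By Theorems~\ref{t:finite} and~\ref{t:asplund}, its constant $\hs$ is finite, but no equivalent norm makes it equal to $1$.

The final example settles the second question. It also gives a negative answer to \cite[Question 3.5(2)]{KS}, which asks whether a hereditarily Dunford-Pettis subspace of $C(K)$, $K$ scattered, is contained in some $C(L)$ with $L$ of finite height. The growing exponents play the role that slow growth plays for the gradually fragmented ideals of \cite{HRZ}.

\begin{example}\label{ex:one}
Let $d_k=k^k$, let $X_k$ be the $\ell_k$-sum of $d_k$ copies of $c_0$, and let $X$ be the $c_0$-sum of the spaces $X_k$, $k\in\en$. Then:
\begin{itemize}
\item[(i)] $\hs(X)=1$.
\item[(ii)] $X$ is isomorphic to a subspace of $C(K)$ for a countable compact space $K$.
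\item[(iii)] $X$ is not isomorphic to a subspace of any $c_0(\Gamma)$, nor of any $C(L)$ with $L$ of finite height.
\end{itemize}
\end{example}

\begin{proof}
We view elements of $X$ as functions on $\Lambda=\{(k,i,l)\in\en^3:i\le d_k\}$. The formula
$$\|x\|=\sup_k\Big(\sum_{i\le d_k}\sup_l|x(k,i,l)|^k\Big)^{1/k}$$
makes sense for all functions on $\Lambda$ and is monotone in $|x|$.

(i) Let $(x_m)$ lie in $B_X$ and let $\ep>0$. Define $a_m(k)\in\ell_k^{d_k}$ by $a_m(k)_i=\sup_l|x_m(k,i,l)|$. Passing to a subsequence, we may suppose that $a_m(k)\to a(k)$ for each $k$, and that there are $k_0<k_1<\cdots$ with $2^{1/k_0}<1+\ep$ and
$$\|a_m(k)-a(k)\|\le\ep2^{-m}\quad(k\le k_{m-1}),\qquad\|a_m(k)\|\le\ep2^{-m}\quad(k>k_m).$$
For $k\le k_0$, the vector $\sup_ra_r(k)$ has norm at most $1+\ep$. For $k_{m-1}<k\le k_m$, it is dominated by $\max\{a_m(k),a(k)\}$ plus a vector of norm at most $\ep$, so its norm is at most $2^{1/k}+\ep$. Hence $w=\sup_m|x_m|$ satisfies $\|w\|\le1+2\ep$.

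Passing to a further subsequence, we may suppose that $x_m\to x$ pointwise and that there are finite sets $\emptyset=\Lambda_0\subset\Lambda_1\subset\cdots$ such that
$$x_m'=x1_{\Lambda_{m-1}}+x_m1_{\Lambda_m\setminus\Lambda_{m-1}}\quad\text{satisfies}\quad\|x_m-x_m'\|\le\ep2^{-m}.$$
Let $z=\sum\lambda_mx_m$ be a term of the $N$-alternation and let $z'=\sum\lambda_mx_m'$. On $\Lambda_m\setminus\Lambda_{m-1}$ we have $z'=\lambda_mx_m+\tau_mx$, where $\tau_m=\sum_{r>m}\lambda_r\in[0,1]$. Either $\lambda_m=1$ and $\tau_m=0$, or $|\lambda_m|\le1/N$. Thus $|z'|\le(1+1/N)w$, and $\|z\|\le(1+1/N)(1+2\ep)+\ep$. It follows that $\alt(X)=1$, and Theorem~\ref{t:main} applies.

(ii) Choose a finite set $G_k$ in the dual unit ball of $\ell_k^{d_k}$ with $\max_{\beta\in G_k}|\beta(v)|\ge\frac12\|v\|$ for all $v$. Let $K$ be the one-point compactification of the disjoint union of the spaces $G_k\times[1,\omega]^{d_k}$. To $x\in X$ assign the function
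$$(\beta,l_1,\dots,l_{d_k})\mapsto\sum_i\beta_ix(k,i,l_i),\qquad\text{where }x(k,i,\omega)=0,$$
extended by zero at infinity. This function is continuous, and its norm lies between $\frac12\|x\|$ and $\|x\|$.

(iii) A separable subspace of any of the listed spaces embeds into $c_0$; for $C(L)$ see the proof of \cite[Theorem 3.1]{KS}. Suppose that $T:X\to c_0$ is linear and $\|x\|\le\|Tx\|\le D\|x\|$. Fix $k$. The unit vectors $e_{k,i,l}$ tend weakly to zero as $l\to\infty$. So we can successively choose $l_1,\dots,l_{d_k}$ such that the vectors $Te_{k,i,l_i}$ are almost disjointly supported and their sum has norm at most $D+1$. But $\|\sum_ie_{k,i,l_i}\|=d_k^{1/k}=k$, a contradiction for large $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG} L. Candido and E. M. Galego, \emph{How far is $C_0(\Gamma,X)$ with $\Gamma$ discrete from $C_0(K,X)$ spaces?}, Fund. Math. 218 (2012), 151--163.

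\bibitem{cembranos} P. Cembranos, \emph{The hereditary Dunford-Pettis property on $C(K,E)$}, Illinois J. Math. 31 (1987), 365--373.

\bibitem{CK} S. R. Cowell and N. J. Kalton, \emph{Asymptotic unconditionality}, arXiv:0809.2294.

\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, Harlow, 1993.

\bibitem{diestel} J. Diestel, \emph{A survey of results related to the Dunford-Pettis property}, Contemp. Math. 2, Amer. Math. Soc., 1980, 15--60.

\bibitem{elton} J. Elton, \emph{Weakly null normalized sequences in Banach spaces}, Ph.D. thesis, Yale University, 1978.

\bibitem{GP} F. Galvin and K. Prikry, \emph{Borel sets and Ramsey's theorem}, J. Symbolic Logic 38 (1973), 193--198.

\bibitem{hagler} J. Hagler, \emph{A counterexample to several questions about Banach spaces}, Studia Math. 60 (1977), 289--308.

\bibitem{HRZ} M. Hru\v{s}\'ak, D. Rojas-Rebolledo and J. Zapletal, \emph{Cofinalities of Borel ideals}, Math. Log. Q. 60 (2014), 31--39.

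\bibitem{K} O. F. K. Kalenda, \emph{Quantitative Schur property and measures of weak non-compactness}, arXiv:2505.12893.

\bibitem{qschur} O. F. K. Kalenda and J. Spurn\'y, \emph{On a difference between quantitative weak sequential completeness and the quantitative Schur property}, Proc. Amer. Math. Soc. 140 (2012), 3435--3444.

\bibitem{KS} O. F. K. Kalenda and J. Spurn\'y, \emph{On quantitative Schur and Dunford-Pettis properties}, arXiv:1302.6369. Our numbering refers to the 2013 preprint.

\bibitem{KO} H. Knaust and E. Odell, \emph{On $c_0$ sequences in Banach spaces}, Israel J. Math. 67 (1989), 153--169.

\bibitem{NPS} D. N\'u\~nez-Alarc\'on, D. Pellegrino and D. M. Serrano-Rodr\'iguez, \emph{Sharp constants in the quantitative Schur property}, arXiv:2611.38260.

\bibitem{PeSz} A. Pe\l czy\'nski and W. Szlenk, \emph{An example of a non-shrinking basis}, Rev. Roumaine Math. Pures Appl. 10 (1965), 961--966.

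\bibitem{rosenthal} H. Rosenthal, \emph{A characterization of Banach spaces containing $c_0$}, J. Amer. Math. Soc. 7 (1994), 707--748.

\bibitem{stegall} C. Stegall, \emph{The Radon-Nikodym property in conjugate Banach spaces}, Trans. Amer. Math. Soc. 206 (1975), 213--223.

\end{thebibliography}

\end{document}
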